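\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\independent}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HC}{H_0^{\mathrm{CRT}}}
\newcommand{\HI}{H_0^{\mathrm{Ind}}}

\title{Testing Whether a Factor Matters to Anyone\\ in Conjoint Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
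\maketitle

\begin{abstract}
Conjoint experiments ask each respondent to make several choices between randomized profiles. Ham, Imai, and Janson proved that the null hypothesis of the conditional randomization test (CRT) is equivalent to the absence of any effect on the distribution of responses. This leaves open whether the factor matters to individual respondents, whose effects may cancel. We strengthen their theorem to the individual level. When preferences are stable across tasks, we characterize exactly the designs for which the null hypothesis of the CRT is equivalent to the absence of an effect for almost every respondent. We then make the equivalence quantitative. For every design that randomizes respondents independently, we determine, up to constants, the smallest mean squared individual effect that can be detected, and show that a CRT detects it. We also optimize over designs. With $n$ respondents and $J\ge2$ tasks each, the optimal detection boundary is of order $1/(J\sqrt n)+1/n$ regardless of the number of factors, and we find the exact asymptotic minimax power for all $J$. Finally, without stability, we show that the exact equivalence is replaced by a sharp bound of $1/J$ on the mean squared individual effect.
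\end{abstract}

\section{Introduction}

In a forced-choice conjoint experiment, a respondent sees two profiles with randomized attributes, picks one, and then repeats the exercise several times. Most analyses report the average marginal component effect (AMCE) of each attribute \citep{HHY}. Because the AMCE averages over respondents and over the other attributes, it can vanish for a factor that strongly influences choices.

\citet{HIJ} address this problem with the conditional randomization test \citep[CRT;][]{CFJL}. Their main theorem (Theorem 3.1 of their paper) states that, under randomization, the conditional independence hypothesis tested by the CRT holds exactly when the factor of interest does not change the distribution of the potential outcomes. \citet{HQ} extend the test to adaptive experiments. The equivalence concerns distributions rather than people, and it says nothing about how large an effect must be before it can be detected.

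Two lines of work bear on these gaps. The first uses repeated measurements. It is well known that replicate crossover trials can separate individual treatment effects from noise \citep{Senn}. In conjoint analysis, \citet{Zhirkov} estimates respondent-level marginal effects, and \citet{Clayton} repeat a task to measure response error. The second line studies power. \citet{KR} identify the most powerful CRT against a point alternative, while \citet{NBW} and \citet{Banerjee} obtain minimax rates for conditional independence testing with separation measured on the observed distribution. Closest to our optimality results, \citet{KWB} derive minimax rates, in Wasserstein distance, for testing the homogeneity of a binomial mixture, and note that two trials per unit suffice for consistency \citep[see also][]{LRR}. To our knowledge, none of this work determines which designs allow conditional independence to rule out individual effects, or how well such effects can be detected under a given design or under the best one.

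In this paper, we answer these questions. Assuming stable preferences, we give a necessary and sufficient condition on the design under which conditional independence is equivalent to the absence of individual effects (Section~\ref{sec:equivalence}). We then prove a quantitative equivalence, which shows that a CRT is minimax rate optimal for every design that randomizes respondents independently (Section~\ref{sec:quantitative}). For the usual design with independent tasks, the detection boundary has a closed form (Section~\ref{sec:iid}). Optimizing over designs removes all dependence on the number of factors from the rate, and we obtain the exact limit of the minimax power for every number of tasks (Section~\ref{sec:optimal}).

Stability is not assumed by \citet{HIJ}. Section~\ref{sec:nostability} therefore returns to their setting of arbitrary potential outcomes. There we show that the exact individual-level equivalence fails, and we find the sharp inequality that replaces it.

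\section{Motivating Example}
\label{sec:example}

\subsection{Role of Gender in Candidate Choice}

Hold all other attributes fixed. Let $a$ be the task with a woman on the left and a man on the right, and let $b$ be the task with the genders exchanged. Suppose that half of the voters always choose the woman and the other half always choose the man. Gender then determines every choice.

\subsection{Limitations of the Existing Equivalence}

With one task per respondent, each response in this example is a fair coin flip, whichever task is shown. The null hypothesis of the CRT is therefore true. A second task need not help. If each respondent sees $(a,b)$ or $(b,a)$, the responses are $(1,0)$ or $(0,1)$ with equal probability under both orders, and the null hypothesis is again true. It also holds if each respondent sees $(a,a)$ or $(b,b)$. Yet it is false when all four sequences are used.

\citet{HIJ} describe their null hypothesis as excluding an effect for any individual respondent, although their Appendix B notes that it differs from Fisher's sharp null. The example shows that this interpretation depends on the design.

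\section{The Proposed Methodology}

In this section, we state our results. The proofs are given in the appendix.

\subsection{Notation and Setup}

There are $n$ respondents, each completing $J$ tasks, and we write $N=\binom J2$. A \emph{task} is a pair $c=(x,z)$, where $x$ lists the factors of interest for both profiles and the \emph{context} $z$ lists the other factors. Let $\cC$ be the finite set of feasible tasks, and let $\cX_z=\{x:(x,z)\in\cC\}$. In task $j$, respondent $i$ sees $C_{ij}=(X_{ij},Z_{ij})$ and reports $Y_{ij}\in\{0,1\}$. We set $W_{ij}=2Y_{ij}-1$ and use bold letters for stacked variables. A \emph{fair sign} is a uniform variable on $\{-1,1\}$.

A \emph{design} is a known distribution of $(\bX,\bZ)$. The assignment, along with any auxiliary randomization that generates it, is independent of the respondents and their potential outcomes $\bY(\bx,\bz)$. Hence the law of $\bY$ given $(\bX,\bZ)=(\bx,\bz)$ is that of $\bY(\bx,\bz)$. This yields the equivalence of \citet{HIJ}: the hypothesis $\HC:\bY\independent\bX\mid\bZ$ holds if and only if
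\begin{equation}
\bY(\bx,\bz)\overset{d}{=}\bY(\bx',\bz)\quad\text{whenever $(\bx,\bz)$ and $(\bx',\bz)$ have positive probability.}\label{eq:HIJ}
\end{equation}
The restriction to assignments of positive probability is needed under restricted randomization.

Given a statistic $T$, the CRT draws $B$ independent copies of $\bX$ from its law given $\bZ$ and recomputes the statistic as $T^{(1)},\dots,T^{(B)}$. It rejects when $[1+\#\{b:T^{(b)}\ge T\}]/(B+1)\le\alpha$. This test has level $\alpha$ under $\HC$ \citep{CFJL}. We assume $B+1\ge2/\alpha$.

Until Section~\ref{sec:nostability}, we study alternatives that satisfy the stability and no-carryover assumption of \citet{HHY}, relaxed to allow noisy responses.

\begin{assumption}[Stability]\label{as:stable}
The respondents have independent and identically distributed (i.i.d.) random functions $p_i:\cC\to[0,1]$. Given these functions, for each assignment $(\bx,\bz)$, the outcomes $Y_{ij}(\bx,\bz)$ are independent Bernoulli variables with means $p_i(x_{ij},z_{ij})$.
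\end{assumption}

We call the law $P$ of $p_i$ a \emph{population} and write $\mu_i=2p_i-1$. The population is unrestricted, so it may involve any heterogeneity and interactions of any order. The hypothesis that the factor matters to no one is
\[
\HI:\quad\text{almost surely, } p_i(x,z)=p_i(x',z)\text{ for all $z$ and all }x,x'\in\cX_z .
\]
To measure departures from it, the researcher chooses a distribution $\lambda$ over \emph{contrasts} $(z,x,x')$ with $x,x'\in\cX_z$. The mean squared individual effect is
\[
\Delta(P)=\E_\lambda\E_P\{p_i(x,z)-p_i(x',z)\}^2 .
\]
Let $\kappa$ be the maximum of $\lambda\{\sigma(x,z)\ne\sigma(x',z)\}$ over all $\sigma:\cC\to\{-1,1\}$. By convexity, $\kappa$ is the largest possible value of $\Delta$. Choosing $\sigma$ at random shows that $\kappa\ge\lambda(x\ne x')/2$.

Fix $\alpha,\beta>0$ with $\gamma=1-\alpha-\beta>0$. A test is \emph{valid} if it has level $\alpha$ under every law of the potential outcomes that satisfies $\HC$, stable or not. The \emph{detection boundary} $\Delta^*$ of a design is the infimum of all $\epsilon>0$ such that some valid test has power at least $1-\beta$ against every population with $\Delta(P)\ge\epsilon$. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide constants that depend only on $\alpha$ and $\beta$.

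\subsection{Equivalence at the Individual Level}
\label{sec:equivalence}

Fix a context $z$. Two pairs $(a,b),(a',b')\in\cX_z^2$ are \emph{linked} if the design can exchange one for the other. Formally, there are assignments $(\bx,\bz)$ and $(\bx',\bz)$ of positive probability, a respondent $i$, and tasks $j\ne l$ with
\[
z_{ij}=z_{il}=z,\qquad (x_{ij},x_{il})=(a,b),\qquad (x'_{ij},x'_{il})=(a',b').
\]
A relation $R\subseteq\cX_z^2$ is \emph{closed} if it is symmetric, is transitive, and contains every pair linked to one of its members. The design is \emph{separating} if, in every context, the only closed relations are $\emptyset$ and $\cX_z^2$. To check this, start from each single pair $(a,a)$ and apply the three rules until nothing changes.

\begin{theorem}[Individual-level equivalence]\label{th:equivalence}
Under Assumption~\ref{as:stable}, $\HI$ implies $\HC$ for every design. The two hypotheses are equivalent for all populations if and only if the design is separating. If it is not separating, some population satisfies $\HC$ even though $\E\{p_i(a,z)-p_i(b,z)\}^2\ge1/4$ for some contrast $(z,a,b)$.
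\end{theorem}

Thus, only pairs of tasks matter, although $\HC$ constrains the joint law of all $J$ responses. If $J\ge2$ and the tasks are i.i.d.\ with support $\cC$, all pairs are linked and the design is separating, whatever combinations of attributes are excluded from $\cC$. In contrast, a design that never shows a respondent the same task twice is not separating as soon as some $\cX_z$ has two elements, because the identity relation is closed. Intermediate cases also occur. With three levels and one context, the sequences $(a,a),(b,b),(c,c),(a,b),(b,c)$ form a separating design, although $a$ and $c$ never appear together.

\subsection{Quantitative Equivalence}
\label{sec:quantitative}

We next ask whether weak conditional dependence implies small individual effects. Suppose that the assignments $(\bX_i,\bZ_i)$ are independent across respondents. They need not be identically distributed, and one respondent's tasks may be arbitrarily dependent. Let $P_i$ be the law of $(\bX_i,\bZ_i,\bY_i)$ under population $P$, and let $\widetilde P_i$ be its law after $\bX_i$ is resampled given $\bZ_i$. With $H^2(p,q)=\sum(\sqrt p-\sqrt q)^2$, define
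\[
\cH(P)=\sum_{i=1}^nH^2(P_i,\widetilde P_i),\qquad
\Omega(t)=\sup\{\Delta(P):\cH(P)\le t^2\}.
\]
Since $\cH(P)=0$ exactly when $\HC$ holds, $\Omega(t)$ is the largest individual effect compatible with a given amount of conditional dependence.

This supremum over populations can be approximated by a semidefinite program that involves only pairs of tasks. For a symmetric matrix $K$ indexed by $\cC$, and writing $c=(x,z)$ and $c'=(x',z)$, let
\begin{align*}
\Lambda(K)&=\tfrac14\E_\lambda\{K(c,c)+K(c',c')-2K(c,c')\},\\
\cD(K)&=\sum_{i=1}^n\sum_{j<l}\E\Var\{K(C_{ij},C_{il})\mid\bZ_i\},\\
\omega(t)&=\max\{\Lambda(K):K\succeq0,\ K(c,c)\le1\text{ for all }c,\ \cD(K)\le t^2\}.
\end{align*}

\begin{theorem}[Quantitative equivalence]\label{th:quantitative}
For every $n$, $J$, and $\lambda$, and every design with independent assignments across respondents, the following hold.
\begin{enumerate}
\item[(a)] For all $t\ge0$, we have $\omega(t)/\pi\le\Omega(t)\le\omega(\sqrt2Jt)$.
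\item[(b)] We have $\dfrac{\gamma^2}{4}\,\Omega(1)\le\Delta^*\le\dfrac{32}{\alpha\beta}\,\Omega(1)$, and the upper bound is achieved by a CRT.
\end{enumerate}
In particular, $\omega(1)\lesssim\Delta^*\lesssim J\omega(1)$.
\end{theorem}

Part (b) shows that no valid test improves on the best CRT by more than a constant factor, for any such design and in any finite sample. Its proof adapts the classical method for testing convex hypotheses \citep{LeCam,DL} to the CRT. The lower bound in part (a) uses the arcsine argument of \citet{Nesterov}.

\subsection{Independently Randomized Tasks}
\label{sec:iid}

In most conjoint experiments, the tasks are i.i.d.\ from a distribution $q(x,z)=\nu(z)g(x\mid z)$. A natural choice is then $\lambda(z,x,x')=\nu(z)g(x\mid z)g(x'\mid z)$. Remove one most likely task from each context. Let $q_1\ge\dots\ge q_m$ be the probabilities of the remaining tasks, and let $Q$ be their sum.

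\begin{theorem}[Independent tasks]\label{th:iid}
For this design and this $\lambda$, and for all $n\ge1$ and $J\ge2$,
\[
\Delta^*\asymp\frac Qn+\min_{0\le s\le m}\Big\{\frac{\sqrt s}{J\sqrt n}+\sum_{r>s}q_r\Big\}.
\]
The upper bound is achieved by a CRT with an explicit quadratic statistic.
\end{theorem}

The removal of the mode and the trade-off between frequent and rare tasks parallel known results in identity testing \citep{VV,BCG}. If $q$ is uniform and each context has at least two levels, the boundary is of order $\min\{1,\,1/n+\sqrt{|\cC|}/(J\sqrt n)\}$. The usual design is therefore separating, but its worst-case sample size grows exponentially in the number of factors.

\subsection{The Optimal Design}
\label{sec:optimal}

A different design avoids this cost. From now on, assume that $\lambda(x\ne x')=1$, so that $1/2\le\kappa\le1$. The \emph{paired design} draws one contrast $(Z_i,a_i,b_i)$ from $\lambda$ for each respondent and uses the context $Z_i$ in all $J$ tasks. Independent fair signs $S_{ij}$ then select $X_{ij}=a_i$ if $S_{ij}=1$ and $X_{ij}=b_i$ otherwise. Define
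\begin{equation}
A_{ij}=S_{ij}W_{ij},\qquad T=\sum_{i=1}^n\sum_{j<l}A_{ij}A_{il}.\label{eq:T}
\end{equation}

Under $\HC$, Equation~\eqref{eq:HIJ} shows that the signs $S_{ij}$ are independent of the contrasts and responses. The $A_{ij}$ are then independent fair signs, and the CRT that resamples the $S_{ij}$ is valid. Under Assumption~\ref{as:stable}, given $p_i$ and the contrast, $A_{i1},\dots,A_{iJ}$ are i.i.d.\ with mean $\tau_i=p_i(a_i,Z_i)-p_i(b_i,Z_i)$, and $\E\tau_i^2=\Delta(P)$. The problem thus reduces to the binomial mixture model of \citet{KWB}, and $T$ is a centered chi-squared statistic.

Let $\beta^*(\epsilon)$ be the infimum, over all designs and valid tests, of the largest type 2 error among populations with $\Delta(P)\ge\epsilon$. Write $\Phi$ for the standard normal distribution function and $\zeta=\Phi^{-1}(1-\alpha)$.

\begin{theorem}[Optimal design]\label{th:optimal}
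Let $J\ge2$.
\begin{enumerate}
\item[(a)] Every design satisfies $\Delta^*\gtrsim1/(J\sqrt n)+1/n$. The paired design with the CRT based on $T$ attains this rate for all $n$ and $J$.
\item[(b)] As $n\to\infty$, uniformly in $J$, $\cC$, $\lambda$, and $\epsilon\in(0,\kappa]$,
\[
\beta^*(\epsilon)=\max_{0\le u\le1}\ e^{-(1-u)n\epsilon/\kappa}\,\Phi\big(\zeta-u\epsilon\sqrt{nN}\big)+o(1).
\]
This limit is attained by a design and a CRT that do not depend on $\epsilon$. If $J=o(\sqrt n)$, it equals $\Phi(\zeta-\epsilon\sqrt{nN})+o(1)$ and is attained by the paired design with the statistic $T$.
\end{enumerate}
\end{theorem}

In part (b), the CRT uses the exact null distribution of its statistic, with randomization at the critical value. The formula reflects two ways in which an effect can hide. A share $u$ of it is spread thinly over all respondents. The rest is concentrated on a few respondents, who may not be sampled. When $J$ is large, the optimal design spends a vanishing fraction of its tasks screening for them.

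The lower bound in part (a) also holds for designs that adapt to earlier responses. Moreover, it shows that the factor $J$ in the last statement of Theorem~\ref{th:quantitative} cannot be removed. For the paired design, $\E\{K(C_{ij},C_{il})S_{ij}S_{il}\}=\Lambda(K)$, so the Cauchy--Schwarz inequality gives $\cD(K)\ge nN\Lambda(K)^2$. At $n=1$, we therefore have $\omega(1)\le2/J$ while $\Delta^*\gtrsim1$.

\subsection{Removing the Stability Assumption}
\label{sec:nostability}

We now allow arbitrary potential outcomes, including carryover and fatigue effects. Under the paired design, let $\mathcal F$ be generated by all potential outcomes and contrasts. Let $Y_{ij}^{+}$ and $Y_{ij}^-$ be the outcomes when $S_{ij}$ is set to $1$ and $-1$, with the other signs left at their random values. Following \citet{SAH}, we define respondent $i$'s average direct effect as
\[
\bar\tau_i=\frac1J\sum_{j=1}^J\E(Y_{ij}^+-Y_{ij}^-\mid\mathcal F).
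\]

\begin{theorem}[Equivalence without stability]\label{th:nostability}
Let $J\ge2$, and let $\bar\eta$ be the mean of $J$ independent fair signs. There are constants $c_0,C_0>0$, depending only on $\alpha$ and $\beta$, for which the following hold.
\begin{enumerate}
\item[(a)] Under $\HC$, we have $\E\psi(\bar\tau_i)\le\E\psi(\bar\eta)$ for every convex $\psi$. In particular, $\E\bar\tau_i^2\le1/J$.
\item[(b)] Suppose that respondents are i.i.d.\ and are unaffected by each other's tasks. A valid test based on the $A_{ij}$ has power at least $1-\beta$ whenever
\[
\E\bar\tau_i^2\ge\frac1J+C_0\Big(\frac1{J\sqrt n}+\frac1n\Big).
\]
\item[(c)] Suppose that $\kappa=1$, as when only two values of $x$ are contrasted in each context. Then equality in (a) is attained. Furthermore, no design and valid test can achieve the guarantee in (b) with $c_0$ in place of $C_0$.
\end{enumerate}
\end{theorem}

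Without stability, a mean squared effect of $1/J$ can thus be invisible at every sample size. Any excess over $1/J$ is detectable at the same rate as under stability.

\section{Application to a Conjoint Design}

We illustrate the results with the Congressional candidate experiment of \citet{OB}, reanalyzed by \citet{HIJ}. The calculations use only its design. It has $n=1{,}583$ respondents, $J=5$ tasks, and thirteen uniformly randomized factors. These define $9{,}953{,}280$ profiles and about $9.9\times10^{13}$ tasks.

Consider a population in which the values $\mu_i(c)$ are independent fair signs, so that $\Delta=1/2$. The responses are fair coin flips unless some respondent sees the same task twice, which has probability at most $nN/|\cC|\approx1.6\times10^{-10}$. No valid test has appreciable power against this population. Under the paired design with the same $n$ and $J$, the approximation in Theorem~\ref{th:optimal}(b) gives 80\% power at the 5\% level against every population with
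\[
\Delta\ge(1.645+0.842)/\sqrt{15{,}830}\approx0.020 .
\]
This corresponds to a root mean squared individual effect of about 14 percentage points.

The difficulty for the usual design comes from effects that vary with the context. Discarding factors that are randomized independently of the retained ones preserves Assumption~\ref{as:stable}, with $p_i$ averaged over the discarded factors. Theorem~\ref{th:iid} then applies with a smaller $\cC$. In particular, the existing design detects respondent-level marginal effects of gender at the rate $1/(J\sqrt n)+1/n$.

\section{Concluding Remarks}

We have determined when conditional independence in a conjoint experiment means that a factor matters to no one, and how accurately this hypothesis can be tested. The answer depends on whether the design lets the same respondent face both identical and nearly identical tasks. Such repetition may draw attention to the factor of interest and so threaten stability. The proposed tests remain valid in that case, and Theorem~\ref{th:nostability} describes what they still detect. Two questions remain open. Theorem~\ref{th:quantitative} does not cover designs that couple different respondents, and we do not know whether adaptive designs can improve the exact limit in Theorem~\ref{th:optimal}(b).

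\appendix

\section{Proof of Theorem~\ref{th:equivalence}}

Under $\HI$, the law of $\bY(\bx,\bz)$ does not depend on $\bx$, so $\HC$ holds.

Suppose next that the design is separating and that $\HC$ holds. Fix $z$, and let $K(a,b)=\E\{\mu_i(a,z)\mu_i(b,z)\}$. If two distinct tasks of respondent $i$ are assigned $(a,z)$ and $(b,z)$, the product of the corresponding $W_{ij}$ has mean $K(a,b)$. By Equation~\eqref{eq:HIJ}, $K$ takes the same value on linked pairs. Let $M=\max_aK(a,a)$ and $R=\{(a,b):K(a,b)=M\}$. The identity
\[
2\{M-K(a,b)\}=\E\{\mu_i(a,z)-\mu_i(b,z)\}^2+\{M-K(a,a)\}+\{M-K(b,b)\}
\]
has three nonnegative terms on its right side. Hence $(a,b)\in R$ if and only if $K(a,a)=M$ and $\mu_i(a,z)=\mu_i(b,z)$ almost surely. It follows that $R$ is nonempty, symmetric, and transitive, and so it is closed. Therefore $R=\cX_z^2$, which proves $\HI$.

Finally, suppose that some context $z$ has a closed relation $R$ other than $\emptyset$ and $\cX_z^2$. Then $R$ is an equivalence relation on the nonempty set $D=\{a:(a,a)\in R\}$. For each respondent, draw an independent fair sign for each equivalence class. Let $\mu_i(a,z)$ be the sign of the class of $a$ for $a\in D$, and let $\mu_i=0$ on all other tasks. There exist $a\in D$ and $b\in\cX_z$ with $(a,b)\notin R$. For these, $\E\{p_i(a,z)-p_i(b,z)\}^2$ equals $1/2$ if $b\in D$ and $1/4$ otherwise.

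Call two distinct tasks of a respondent \emph{tied} if both have context $z$ and their levels form a pair in $R$. The ties divide the tasks into groups, with each untied task forming its own group. The $W_{ij}$ agree within a group and are independent fair signs across groups and respondents. The law of $\bY(\bx,\bz)$ thus depends only on the ties. Because $R$ contains every pair linked to one of its members, the ties are the same for all assignments of positive probability that share $\bz$. Hence Equation~\eqref{eq:HIJ} holds. \qed

\section{Auxiliary Lemmas}

The first lemma is a version of the two-moments method of \citet{KBW}.

\begin{lemma}\label{lem:power}
If $g=\E T-\E T^{(1)}>0$, the type 2 error of the CRT is at most
\[
8(\Var T+\Var T^{(1)})/(\alpha g^2).
\]
\end{lemma}
\begin{proof}
Let $t$ be the midpoint of the two means. If the test does not reject and $T>t$, then more than $\alpha(B+1)-1\ge\alpha(B+1)/2$ resampled statistics exceed $t$. By Markov's inequality, the type 2 error is at most $\Pr(T\le t)+(2/\alpha)\Pr(T^{(1)}>t)$. Apply Chebyshev's inequality to both terms.
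\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $J\ge2$, and let the respondents be i.i.d. Suppose that, given a latent variable for respondent $i$, the vectors $\xi_{i1},\dots,\xi_{iJ}\in\mathbb R^d$ are i.i.d.\ with mean $m_i$ and second moment matrix $\Gamma\preceq I$, and that $\|m_i\|^2\le M$. Let $T=\sum_i\sum_{j<l}\langle\xi_{ij},\xi_{il}\rangle$, and assume $\E T^{(1)}=0$ and $\Var T^{(1)}\le nNd$. There is $C_1=C_1(\alpha,\beta)$ such that the CRT has power at least $1-\beta$ whenever
\[
\theta:=\E\|m_i\|^2\ge C_1\{\sqrt d/(J\sqrt n)+M/n\}.
\]
\end{lemma}
\begin{proof}
We have $\E T=nN\theta$. Given the latent variable, each inner product has variance at most $\tr\Gamma^2\le d$. There are $J(J-1)(J-2)\le2JN$ ordered pairs of inner products sharing exactly one index, each with covariance at most $m_i^\top\Gamma m_i\le\|m_i\|^2$. The other covariances vanish. The conditional mean $N\|m_i\|^2$ has variance at most $N^2M\theta$. Thus $\Var T\le n(Nd+2JN\theta+N^2M\theta)$. Lemma~\ref{lem:power} bounds the type 2 error by
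\[
\frac8\alpha\Big(\frac{2d}{nN\theta^2}+\frac{2J}{nN\theta}+\frac M{n\theta}\Big),
\]
and the claim follows from $N\ge J^2/4$.
\end{proof}

\begin{lemma}\label{lem:coins}
Let $\tau_i\in[-1,1]$ be i.i.d., and given these, let $\eta_{ij}$ be independent signs with means $\tau_i$. The law of $\tau_i$ can be chosen so that
\[
\E\tau_i^2\ge\frac\gamma4\Big(\frac1{J\sqrt n}+\frac1n\Big)
\]
and the array $(\eta_{ij})$ is within total variation distance $\gamma/2$ of independent fair signs. Consequently, $\Delta^*\ge\kappa\,\E\tau_i^2$ for every $\lambda$ and every design, even an adaptive one.
\end{lemma}
\begin{proof}
First take $\tau_i=\pm\sqrt\theta$ with equal probability, where $\theta=\gamma/(J\sqrt n)$. Under fair signs, one respondent's likelihood ratio has second moment $\sum_r\binom J{2r}\theta^{2r}\le e^{J^2\theta^2/2}$. The chi-squared divergence of the array is therefore at most $e^{\gamma^2/2}-1\le\gamma^2$, and the total variation distance is at most $\gamma/2$. Alternatively, take $\tau_i=1$ with probability $\gamma/(2n)$ and $\tau_i=0$ otherwise. A union bound gives the same distance. The better of these two choices satisfies the stated inequality.

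Now let $\sigma$ attain $\kappa$ and set $\mu_i(c)=\tau_i\sigma(c)$, so that $\Delta=\kappa\,\E\tau_i^2$. The responses can be generated as $W_{ij}=\sigma(C_{ij})\eta_{ij}$. The data are then a function of $(\eta_{ij})$ and of independent design randomness. When $\tau_i\equiv0$, the factor has no effect, so a valid test rejects with probability at most $\alpha$. Its power is therefore at most $\alpha+\gamma/2<1-\beta$.
\end{proof}

\section{Proof of Theorem~\ref{th:quantitative}}

We use the standard inequalities
\[
H^2(p,q)\le\sum\frac{(p-q)^2}{p+q}\le2H^2(p,q),\qquad \mathrm{TV}^2\le H^2\le\mathrm{KL},
\]
along with the joint convexity of $H^2$ and its subadditivity over product measures.

\paragraph{Upper Bound in (a).}
Given $P$, let $K=\E\mu_i\mu_i^\top$. This matrix is positive semidefinite, its diagonal is at most one, and $\Lambda(K)=\Delta(P)$. Fix $i$ and $j<l$, and set
\[
k=K(C_{ij},C_{il})-\E\{K(C_{ij},C_{il})\mid\bZ_i\},\qquad f=kW_{ij}W_{il},\qquad d=\E k^2 .
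\]
The mean of $f$ is $d$ under $P_i$ and zero under $\widetilde P_i$. Its second moment is $d$ under both. The Cauchy--Schwarz inequality gives $d^2\le2d\cdot2H^2(P_i,\widetilde P_i)$. Summing over $i$ and $j<l$ yields $\cD(K)\le4N\cH(P)\le2J^2\cH(P)$, as required.

\paragraph{Lower Bound in (a).}
Let $K$ attain $\omega(t)$. Draw $G_i\sim\mathcal N(0,K)$ independently, and set $p_i(c)=\Phi\{G_i(c)/\sqrt{2-K(c,c)}\}$. Then $W_{ij}$ can be generated as the sign of
\[
V_{ij}=G_i(C_{ij})+\sqrt{2-K(C_{ij},C_{ij})}\,e_{ij},
\]
where the $e_{ij}$ are independent standard normal variables. Given the assignment, $(V_{ij})_j$ is a centered Gaussian vector. Its covariance $\Sigma_i\succeq I$ has diagonal entries $2$ and off-diagonal entries $K(C_{ij},C_{il})$. Let $\bar\Sigma_i=\E(\Sigma_i\mid\bZ_i)\succeq I$ and $D_i=\Sigma_i-\bar\Sigma_i$. The sum of the two Kullback--Leibler divergences between $\mathcal N(0,\Sigma_i)$ and $\mathcal N(0,\bar\Sigma_i)$ is
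\[
\tfrac12\tr(D_i\bar\Sigma_i^{-1}D_i\Sigma_i^{-1})\le\tfrac12\|D_i\|_F^2 .
\]

Among all laws with the given design in which $\bY_i\independent\bX_i\mid\bZ_i$, the law $\widetilde P_i$ minimizes $\mathrm{KL}(P_i\|\cdot)$. Taking the signs of a $\mathcal N(0,\bar\Sigma_i)$ vector gives one such law. By the data processing inequality,
\[
\cH(P)\le\sum_i\tfrac12\E\|D_i\|_F^2=\cD(K)\le t^2 .
\]
On the other hand, the signs of two centered jointly normal variables with correlation $\rho$ have product mean $(2/\pi)\arcsin\rho$. Thus $\E\mu_i\mu_i^\top=(2/\pi)\arcsin(K/2)$ entrywise, including on the diagonal. The power series of $\arcsin$ has nonnegative coefficients, so the Schur product theorem gives $\E\mu_i\mu_i^\top\succeq K/\pi$. Since $\Lambda$ is linear and is nonnegative on positive semidefinite matrices, $\Delta(P)\ge\omega(t)/\pi$.

\paragraph{Lower Bound in (b).}
Let $P^s$ be the mixture that gives weight $s$ to $P$ and weight $1-s$ to the population $p_i\equiv1/2$. Both $P_i$ and $\widetilde P_i$ are affine in $P$, so
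\begin{equation}
\Delta(P^s)=s\Delta(P),\qquad\cH(P^s)\le s\cH(P).\label{eq:mix}
\end{equation}
Take any $P$ with $\cH(P)\le1$, and let $s=\gamma^2/4$. The law of the data under $P^s$ is within total variation distance $\gamma/2$ of its resampled version. The latter satisfies $\HC$: it arises by drawing $\bY(\bx,\bz)$ from the law of $\bY$ given $\bZ=\bz$, whatever the value of $\bx$. Every valid test thus has power at most $\alpha+\gamma/2<1-\beta$ against $P^s$. Hence $\Delta^*\ge s\Delta(P)$, and we take the supremum over $P$.

\paragraph{Upper Bound in (b).}
Equation~\eqref{eq:mix} implies $\Delta(P)\le\max\{1,\cH(P)\}\,\Omega(1)$ for every $P$. If $\Omega(1)=0$, there is nothing to prove. Otherwise, let $L=32/(\alpha\beta)$ and $\mathcal P=\{P:\Delta(P)\ge L\Omega(1)\}$, which we may assume to be nonempty. Every $P\in\mathcal P$ has $\cH(P)\ge L$.

For functions $f_i$ of respondent $i$'s data with values in $[-1,1]$, define
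\[
F(f,P)=\sum_i\big\{2(\E_{P_i}f_i-\E_{\widetilde P_i}f_i)-\E_{P_i}f_i^2-\E_{\widetilde P_i}f_i^2\big\}.
\]
Pointwise maximization gives $\max_fF(f,P)=\sum_i\sum(P_i-\widetilde P_i)^2/(P_i+\widetilde P_i)\ge\cH(P)$. The function $F$ is concave in $f$, affine in $P$, and continuous. Both $f$ and $(P_i)_{i\le n}$ range over compact convex subsets of Euclidean spaces, because $\mathcal P$ is convex and weakly compact. By the minimax theorem, a single $f$ satisfies $F(f,P)\ge L$ for all $P\in\mathcal P$.

Use the statistic $T=\sum_if_i(\bX_i,\bZ_i,\bY_i)$. Let $g=\E T-\E T^{(1)}$ and $v=\Var T+\Var T^{(1)}$. Independence across respondents gives $2g-v\ge F(f,P)\ge L$. By Lemma~\ref{lem:power}, the type 2 error is at most $16/(\alpha g)\le32/(\alpha L)=\beta$.

The last statement of the theorem follows because rescaling $K$ gives $\omega(s)\le s\,\omega(1)$ for $s\ge1$. \qed

\section{Proof of Theorem~\ref{th:iid}}

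\paragraph{Upper Bound.}
Let $\bar\mu_i(z)=\sum_xg(x\mid z)\mu_i(x,z)$ and $v_i(c)=q(c)\{\mu_i(c)-\bar\mu_i(z)\}^2$ for $c=(x,z)$. Then $2\Delta=\E\sum_cv_i(c)$ and $v_i(c)\le4q(c)$. A variance is at most the mean squared deviation from any constant. Taking that constant to be the value of $\mu_i$ at the removed task, we obtain
\begin{equation}
\sum_xv_i(x,z)\le4\nu(z)\{1-\max_xg(x\mid z)\}.\label{eq:mode}
\end{equation}
In particular, $\sum_cv_i(c)\le4Q$ and $\Delta\le2Q$, which settles the case $s=0$.

For $s\ge1$, let $\mathcal A$ contain the tasks corresponding to $q_1,\dots,q_s$, together with the removed tasks of their contexts. Thus $|\mathcal A|\le2s$. For $c=(x,z)\in\mathcal A$, define
\[
\xi_{ij}(c)=\frac{\mathbf 1\{Z_{ij}=z\}\,[\mathbf 1\{X_{ij}=x\}-g(x\mid z)]}{\sqrt{q(c)}}\,W_{ij},
\]
and use the statistic of Lemma~\ref{lem:quadratic}. Given $p_i$, the mean of $\xi_{ij}$ satisfies $\|m_i\|^2=\sum_{c\in\mathcal A}v_i(c)\le4Q$. Its second moment matrix is block diagonal over contexts, with entries $\mathbf 1\{x=x'\}-\sqrt{g(x\mid z)g(x'\mid z)}$. This is a principal submatrix of a projection, so $\Gamma\preceq I$. The resampled vectors are independent and centered given $(\bY,\bZ)$. Therefore $\E T^{(1)}=0$ and $\Var T^{(1)}=nN\tr\Gamma^2\le nN|\mathcal A|$.

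Apply Equation~\eqref{eq:mode} to the contexts that do not meet $\mathcal A$, and apply $v_i(c)\le4q(c)$ to the other tasks outside $\mathcal A$. This gives $\E\|m_i\|^2\ge2\Delta-4\sum_{r>s}q_r$. Lemma~\ref{lem:quadratic} now yields the upper bound.

\paragraph{Lower Bound.}
Since $\lambda(x\ne x')\ge Q$, Lemma~\ref{lem:coins} gives $\Delta^*\gtrsim Q/n$. For the other term, let $\rho=1/(J\sqrt n)$, and take numbers $u_r\in[0,q_r]$ with $\sum_ru_r^2\le\rho^2$. Let $K$ be diagonal, with entry $u_r/q_r$ at the task corresponding to $q_r$ and zero at the removed tasks. Then $\cD(K)\le nN\sum_ru_r^2\le1$. Every task that was not removed has $g(x\mid z)\le1/2$, so
\[
\Lambda(K)=\tfrac12\sum_cq(c)\{1-g(x\mid z)\}K(c,c)\ge\tfrac14U,\qquad U=\sum_ru_r .
\]
Theorem~\ref{th:quantitative} gives $\Delta^*\gtrsim U$.

If $\sum_rq_r^2\le\rho^2$, take $u_r=q_r$. Then $U$ is the value of the expression in braces at $s=0$. Otherwise, take $u_r=\min(q_r,h)$, with $h$ chosen so that $\sum_ru_r^2=\rho^2$, and let $s=\#\{r:q_r\ge h\}$. Now $U=sh+\sum_{r>s}q_r$ and $\rho^2\le hU$, so $s\rho^2\le U^2$. Hence $\rho\sqrt s+\sum_{r>s}q_r\le2U$. \qed

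\section{Proof of Theorem~\ref{th:optimal}}

Part (a) follows from Lemma~\ref{lem:coins} and from Lemma~\ref{lem:quadratic} with $\xi_{ij}=A_{ij}$ and $d=M=1$.

For part (b), it suffices to consider an arbitrary sequence of problems indexed by $n$, and we may pass to subsequences. Write
\[
a=\epsilon\sqrt{nN},\qquad b=n\epsilon/\kappa,\qquad\Psi(a,b)=\max_{0\le u\le1}e^{-(1-u)b}\,\Phi(\zeta-ua).
\]

\subsection{Lower Bound}

Let $P^0$ be the population with $\mu_i(c)=\sqrt\theta\,\eta_i$, and let $P^1$ be the population with $\mu_i(c)=\sqrt{2\theta}\,\eta_i(c)$. Here all the $\eta$'s are independent fair signs. Then $P^0$ satisfies $\HI$, and $\Delta(P^1)=\theta$.

\begin{lemma}\label{lem:LAN}
If $\theta\sqrt{nN}\to h<\infty$, then under any sequence of designs, every valid test has power at most $\Phi(h-\zeta)+o(1)$ against $P^1$.
\end{lemma}
\begin{proof}
Note that $J\theta=O(n^{-1/2})$. Fix the assignment. Let $L_0$ and $L_1$ be the densities of one respondent's vector $(W_{ij})_j$ with respect to the uniform distribution. For $I\subseteq\{1,\dots,J\}$, consider the coefficient of $\prod_{j\in I}W_{ij}$. In $L_0$, it is $\theta^{|I|/2}$ if $|I|$ is even and zero otherwise. In $L_1$, it is $(2\theta)^{|I|/2}$ if every task of $\cC$ occurs an even number of times in $I$, and zero otherwise.

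Hence $L_1-L_0=\sum_{r\ge1}F_r$, where $F_r$ is homogeneous of degree $2r$ and $\|F_r\|_2\le(2J\theta)^r$. Crucially, every coefficient of $F_1$ is $\pm\theta$, whatever the assignment. Bonami's inequality states that $\|F\|_4\le3^{k/2}\|F\|_2$ for a polynomial of degree at most $k$ in independent fair signs \citep[Chapter 9]{OD}. We obtain
\[
\|L_1-L_0\|_2^2=N\theta^2+O(n^{-2}),\qquad\|L_1-L_0\|_4=O(n^{-1/2}).
\]
Moreover, the inequality of arithmetic and geometric means gives
\[
L_0=\tfrac12\sum_\pm\prod_j(1\pm\sqrt\theta\,W_{ij})\ge(1-\theta)^{J/2}\to1 .
\]

Under $P^0$, the variables $D_i=L_1/L_0-1$ are therefore independent and centered, with $\sum_i\E D_i^2\le h^2+o(1)$ and $\sum_i\E D_i^4\to0$. Along a subsequence, $\sum_i\E D_i^2\to s^2\le h^2$. Then $\sum_iD_i$ converges in law to $\mathcal N(0,s^2)$ by Lyapunov's theorem, while $\sum_iD_i^2\to s^2$ and $\max_i|D_i|\to0$ in probability. Thus the likelihood ratio $\mathcal L=\prod_i(1+D_i)$ converges in law to $e^{sG-s^2/2}$, where $G$ is standard normal.

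For any test $\phi$ and any $k>0$,
\[
\E_{P^1}\phi-k\E_{P^0}\phi\le1-\E_{P^0}\min(\mathcal L,k)\longrightarrow\E(e^{sG-s^2/2}-k)_+ .
\]
The limit is nondecreasing in $s$. For $s=h$ and $k=e^{h\zeta-h^2/2}$, it equals $\Phi(h-\zeta)-k\alpha$. As the sequence of assignments was arbitrary, this upper bound holds uniformly over assignments. Averaging over the design and using $\E_{P^0}\phi\le\alpha$ completes the proof.
\end{proof}

Let $u$ attain $\Psi(a,b)$. Along a subsequence, $ua\to h$ and $(1-u)b\to h'$ in $[0,\infty]$. If either limit is infinite, then $\Psi(a,b)\to0$ and there is nothing to prove. Otherwise, set $f=(1-u)\epsilon/\kappa$ and $\theta=u\epsilon/(1-f)$. Then $nf\to h'$ and $\theta\sqrt{nN}\to h$.

Consider the population in which $\mu_i=\sigma$ with probability $f$, where $\sigma$ attains $\kappa$, and $\mu_i$ is drawn from $P^1$ otherwise. It has $\Delta=f\kappa+(1-f)\theta=\epsilon$. With probability $(1-f)^n\to e^{-h'}$, all respondents come from $P^1$. By Lemma~\ref{lem:LAN}, the type 2 error is at least $e^{-h'}\Phi(\zeta-h)-o(1)=\Psi(a,b)-o(1)$.

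\subsection{Upper Bound}

\begin{lemma}\label{lem:CLT}
Let the $\tau_i$ be i.i.d.\ with $|\tau_i|\le\rho\le1$ and $\rho^2J/\sqrt n\to0$. Given these, let the $A_{ij}$ be independent signs with means $\tau_i$. If $h=\sqrt{nN}\,\E\tau_i^2$ and $\zeta_n\to\zeta$, the statistic in Equation~\eqref{eq:T} satisfies $\Pr(T\le\zeta_n\sqrt{nN})=\Phi(\zeta-h)+o(1)$.
\end{lemma}
\begin{proof}
With $e_{ij}=A_{ij}-\tau_i$, respondent $i$ contributes
\[
N\tau_i^2+(J-1)\tau_i\sum_je_{ij}+U_i,\qquad U_i=\sum_{j<l}e_{ij}e_{il}.
\]
The first two terms have variances at most $N^2\rho^2\E\tau_i^2$ and $J^3\E\tau_i^2$, both of which are $o(1)Nh$. Therefore
\[
T/\sqrt{nN}=h+o_P(\sqrt h)+\sum_iU_i/\sqrt{nN}.
\]
The $U_i$ are centered with variance $N\E(1-\tau_i^2)^2\le N$, which proves the claim if $h\to\infty$. If $h$ is bounded, this variance is $N\{1-o(1)\}$. Also $\E U_i^4=O(N^2)$, because every nonzero term in its expansion is bounded and involves at most four distinct indices. Lyapunov's theorem completes the proof.
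\end{proof}

Taking $\tau_i\equiv0$ shows that the critical value of $T$ is $\{\zeta+o(1)\}\sqrt{nN}$. If $J=o(\sqrt n)$, Lemma~\ref{lem:CLT} with $\rho=1$ bounds the type 2 error of the paired design by $\Phi(\zeta-a)+o(1)\le\Psi(a,b)+o(1)$. Together with the lower bound, this proves the last claim of the theorem. We use the paired design whenever $J\le n^{0.45}$.

\paragraph{Screening Design.}
For $J>n^{0.45}$ and $n$ large, let
\[
J_0=\min(J,\lfloor n^{0.55}\rfloor),\qquad L=\lceil n^{1/5}\rceil,\qquad r=n^{-1/20},\qquad J'=J_0-L^2,\qquad N'=\tbinom{J'}2 .
\]
Note that $J'/J_0\to1$ and $r^2J'/\sqrt n\to0$. For each respondent, draw $L$ independent contrasts from $\lambda$ and give a \emph{screening block} of $L$ tasks to each one. Give a further \emph{main block} of $J'$ tasks to the first contrast. In all blocks, independent fair signs select the level, and $A_{ij}$ is defined as before. Any remaining tasks repeat a fixed task and are ignored.

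Set the statistic to $+\infty$ if the average of the $A_{ij}$ in some screening block exceeds $r$ in absolute value. Otherwise, set it to the statistic $T$ computed from the main blocks. Under $\HC$, the $A_{ij}$ are independent fair signs, so the CRT is valid. By Hoeffding's inequality, the statistic is infinite with null probability at most $2nLe^{-Lr^2/2}\to0$. Its critical value is thus $\{\zeta+o(1)\}\sqrt{nN'}$.

\paragraph{Power.}
Fix a population with $\Delta\ge\epsilon$. Call a contrast \emph{large} for a respondent if its effect $\tau$ satisfies $|\tau|>2r$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the contribution of the large contrasts. Let $w$ be the probability that at least one of a respondent's $L$ contrasts is large.

Given $p_i$, let $v_i$ be the $\lambda$-probability of a large contrast. The respondent's contribution to $\Delta_1$ is at most $\min(v_i,\kappa)$. By concavity and $\kappa\ge1/2$, we have $1-(1-v_i)^L\ge(1-2^{-L})\min(v_i,\kappa)/\kappa$. Hence $w\ge(1-2^{-L})\Delta_1/\kappa$.

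If some respondent draws a large contrast, Hoeffding's inequality shows that the test rejects with probability at least $1-e^{-Lr^2/2}$. The complementary event has probability at most $e^{-nw}$. Conditional on it, the main-block effects are i.i.d., are bounded by $2r$, and have second moment at least $\Delta_2-4r^2w$. By Lemma~\ref{lem:CLT}, the type 2 error is at most
\[
e^{-nw}\,\Phi\big\{\zeta-(\Delta_2-4r^2w)\sqrt{nN'}\big\}+o(1)
=e^{-nw}\,\Phi\big(\zeta-\Delta_2\sqrt{nN'}\big)+o(1).
\]
The equality holds because $4r^2w\sqrt{nN'}=o(1)nw$, $\Phi$ is Lipschitz, and $xe^{-x}$ is bounded.

Multiplying $x\ge0$ by $1-o(1)$ changes $e^{-x}$ and $\Phi(\zeta-x)$ by $o(1)$, uniformly in $x$. Taking $u=\Delta_2/\Delta$, we conclude that the type 2 error is at most $\Psi(a_0,b)+o(1)$, where $a_0=\epsilon\{n\binom{J_0}2\}^{1/2}$. If $J_0=J$, then $a_0=a$ and we are done.

If $J_0<J$, then $M=a_0/b\to\infty$. In the maximum defining $\Psi(a_0,b)$, the terms with $ub\le M^{-1/2}$ are at most $(1-\alpha)e^{-b}+o(1)$. The other terms are at most $\Phi(\zeta-\sqrt M)=o(1)$. Since $(1-\alpha)e^{-b}\le\Psi(a,b)$, the bound again follows. \qed

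\section{Proof of Theorem~\ref{th:nostability}}

\paragraph{Part (a).}
Averaging over $S_{ij}$ gives $\E(A_{ij}\mid\mathcal F)=\E(Y_{ij}^+-Y_{ij}^-\mid\mathcal F)$. Thus $\bar\tau_i=\E(\bar A_i\mid\mathcal F)$, where $\bar A_i=J^{-1}\sum_jA_{ij}$. Under $\HC$, $\bar A_i$ has the law of $\bar\eta$. Jensen's inequality proves the claim.

\paragraph{Part (b).}
Let $f_i=J\bar A_i^2\in[0,J]$. Reject if
\[
\frac1n\sum_if_i>1+\frac2{\sqrt{\alpha n}}\qquad\text{or}\qquad\frac1n\sum_if_i^2>\frac6\alpha .
\]
Under $\HC$, the $f_i$ are i.i.d.\ with $\E f_i=1$ and $\E f_i^2\le3$. By the inequalities of Chebyshev and Markov, each event has probability at most $\alpha/2$, so the test is valid.

Under the alternative, the $f_i$ are i.i.d., and Jensen's inequality gives $\E f_i\ge1+\delta$ with $\delta=C_0(n^{-1/2}+J/n)$. Let $M=\E f_i^2$ and $M_0=\max\{12/\alpha,\,4J^2/(n\beta)\}$. Suppose first that $M\ge M_0$. Since $\Var f_i^2\le J^2M$, the second average exceeds $M/2\ge6/\alpha$ except with probability at most $4J^2/(nM)\le\beta$. Suppose instead that $M<M_0$. The first average then exceeds $1+\delta/2$ except with probability at most
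\[
4M_0/(n\delta^2)\le4\max(12/\alpha,4/\beta)/C_0^2 .
\]
For $C_0$ large enough, this is at most $\beta$, and also $\delta/2\ge2/\sqrt{\alpha n}$.

\paragraph{Part (c).}
Let $\sigma$ attain $\kappa=1$, and take $(\eta_{ij})$ as in Lemma~\ref{lem:coins}. Define the potential outcomes by $2Y_{ij}(\bx,\bz)-1=\sigma(x_{ij},z_{ij})\eta_{ij}$. There is no carryover, and $\bar\tau_i=\sigma(a_i,Z_i)J^{-1}\sum_j\eta_{ij}$. If $\tau_i\equiv0$, then $\HC$ holds under every design and $\bar\tau_i$ has the law of $\bar\eta$. This gives equality in (a).

For the law of $\tau_i$ chosen in Lemma~\ref{lem:coins},
\[
\E\bar\tau_i^2=\frac1J+\Big(1-\frac1J\Big)\E\tau_i^2\ge\frac1J+\frac\gamma8\Big(\frac1{J\sqrt n}+\frac1n\Big).
\]
Under every design, the data are within total variation distance $\gamma/2$ of the data in the case $\tau_i\equiv0$. Every valid test therefore has power less than $1-\beta$, and we may take $c_0=\gamma/8$. \qed

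\end{document}
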